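\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\fd}{\dim_{\mathrm F}}
\newcommand{\CH}{C_{\mathrm H}}
\newcommand{\CF}{C_{\mathrm F}}
\newcommand{\spt}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{On Fourier dimension and the angle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The angle problem asks how large a subset of $\R^d$ must be in order to contain three points forming a prescribed angle. Every angle can be avoided by sets whose Hausdorff dimension is proportional to $d$. We determine which angles are forced by a lower bound on the \emph{Fourier} dimension that does not depend on $d$. Every Borel set of Fourier dimension greater than $2$ contains a right angle, whereas every other angle is avoided by Salem sets of arbitrarily large dimension. We classify the homogeneous linear equations in the squared side lengths of a triangle in the same way. The positive results follow from a theorem in which the apex of the triangle lies in a set of Fourier dimension greater than $2$ and the other two vertices lie in a set of Hausdorff dimension greater than $1$. Neither constant in that theorem can be lowered.

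\medskip\noindent
\emph{Mathematics Subject Classification 2020}: 28A80, 42B10, 28A78.

\noindent
\emph{Key words and phrases}: angle problem, Fourier dimension, Salem set, right angle, isosceles triangle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The angle problem and summary of results}

A set $E\subseteq\R^d$, $d\ge2$, \emph{contains the angle} $\alpha\in[0,\pi]$ if there are distinct $x,y,z\in E$ such that the angle between $x-y$ and $z-y$ is $\alpha$. Keleti asked how large a set can be without containing a given angle, see \cite{HKK,Mathe}. That is, he asked for the value of
\[
\CH(d,\alpha)=\sup\{\hd E: E\subseteq\R^d \text{ is compact and does not contain the angle }\alpha\}.
\]
Harangi, Keleti, Kiss, Maga, M\'ath\'e, Mattila and Strenner \cite{HKK} proved that $\CH(d,\alpha)\le d-1$ and $\CH(d,\pi/2)\le\lceil d/2\rceil$. M\'ath\'e \cite{Mathe} proved that $\CH(d,\alpha)\ge d/8$ and $\CH(d,\pi/2)\ge d/2$. He also constructed sets of dimension $d/2$ with no repeated distance, and hence with no isosceles triangle. Thus the Hausdorff dimension needed to force any of these patterns grows linearly with $d$.

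It is a basic question whether large Fourier dimension forces a prescribed configuration, see \cite[Question 36]{Bright}. We consider this question for angles. Define $\CF(d,\alpha)$ like $\CH(d,\alpha)$, with Fourier dimension in place of Hausdorff dimension. We prove that
\[
\sup_{d\ge2}\CF(d,\alpha)<\infty\quad\Longleftrightarrow\quad\alpha=\pi/2,
\]
and that $\CF(d,\pi/2)\le2$ for all $d$, see \textbf{Theorem \ref{thm:angles}}. For $d\ge5$ this is below the threshold for Hausdorff dimension. In fact, in a compact set of Fourier dimension greater than $2$, every point outside a subset of Hausdorff dimension at most $1$ is the vertex of a right angle, see \textbf{Corollary \ref{cor:vertex}}.

Right triangles and isosceles triangles are both described by a homogeneous linear equation in the squared side lengths. \textbf{Theorem \ref{thm:equations}} identifies all equations of this kind that are forced by a bound on the Fourier dimension independent of $d$. They are exactly those which are affine and non-constant in one of the three points.

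The positive statements come from the two-set \textbf{Theorem \ref{thm:main}}. \textbf{Propositions \ref{prop:one} and \ref{prop:two}} show that both of its hypotheses are sharp. We do not determine the best constant for a single set, which for right angles lies between $1$ and $2$.

\subsection{Fourier dimension and previous work}

For a finite Borel measure $\mu$ on $\R^d$, write $\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\mu(x)$. The notation $X\lesssim Y$, or $X=O(Y)$, means that $|X|\le CY$ for a constant $C$. The \emph{Fourier dimension} $\fd E$ of a non-empty Borel set $E\subseteq\R^d$ is the supremum of those $s\in[0,d]$ for which some probability measure with compact support in $E$ satisfies
\[
|\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-s/2}.
\]
One always has $\fd E\le\hd E$, and $E$ is a \emph{Salem set} when equality holds. In particular $\CF(d,\alpha)\le\CH(d,\alpha)$. To our knowledge, this was the only available upper bound for $\CF(d,\alpha)$.

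\L aba and Pramanik \cite{LP} found three-term progressions, and Chan, \L aba and Pramanik \cite{CLP} found more general linear patterns, in the supports of measures with Fourier decay. These results also require a ball condition with exponent close to $d$, where the required closeness depends on the constants in the hypotheses. Fourier dimension alone does not force progressions, since Shmerkin \cite{Shmerkin} constructed Salem sets of full dimension in $\R$ without them. Further results on linear patterns are due to Liang and Pramanik \cite{LiangP}. For nonlinear patterns, Denson's general construction \cite[Theorem 1.1]{Denson} gives Salem sets of dimension $2/5$ avoiding a hypersurface of triples, and hence avoiding a given angle.

There are two earlier kinds of result with thresholds independent of $d$. The first finds a configuration approximately: a set of Hausdorff dimension greater than $1$ contains angles arbitrarily close to $\pi/2$ \cite[Section 4]{HKK}. The second finds many configurations, but does not specify any of them. Fraser and Pham \cite{FP} proved that Fourier dimension greater than $2$ gives pinned distance sets of positive measure, and Pham, Shen and Xue \cite{PSX} obtained a result of this type for simplices in Salem sets.

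Our proof of Theorem \ref{thm:main} uses an averaged form of the pigeonhole argument for thin triangles in \cite[Section 4]{HKK}. It also uses the technique of \cite[Lemma 6.1]{FP}, which is to integrate first in the point on which the relation depends affinely. The isosceles case can alternatively be derived from the $L^2$ estimate in the proof of that lemma, since it concerns level sets of the pinned distance map. A right angle is not a condition of that form.

Our sets avoiding the other angles are built on finite configurations of the kind that Harangi \cite{Harangi} used to obtain self-similar sets with the same orders of Hausdorff dimension. We make them Salem by random translations, following Bluhm \cite{Bluhm} and Shmerkin \cite{Shmerkin}.

\section{Main results}

We begin with the two-set theorem and then give its consequences. For $t\in\R$ and $x,y,z\in\R^d$, put
\[
\Phi_t(x,y,z)=(x-y)\cdot(z-y)-t|z-y|^2 .
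\]
If $y\ne z$, then $\Phi_t(x,y,z)=0$ says that the altitude from $x$ meets the line through $y$ and $z$ at $y+t(z-y)$. The case $t=0$ is a right angle at $y$, and the case $t=1/2$ is an isosceles triangle with apex $x$.

\begin{theorem}\label{thm:main}
Let $E,F\subseteq\R^d$ be Borel sets with
\[
\hd E>1\qquad\text{and}\qquad\fd F>2 .
\]
Then, for every $t\in\R$, there are non-collinear points $x\in F$ and $y,z\in E$ with $\Phi_t(x,y,z)=0$.
\end{theorem}

The proof is in Section \ref{sec:proof1}. No relation between $E$ and $F$ is assumed, and the constant in the Fourier decay plays no role.

\begin{corollary}\label{cor:vertex}
Let $E\subseteq\R^d$ be a Borel set with $\fd E>2$. Then $E$ contains the vertices of a right triangle and the vertices of a non-degenerate isosceles triangle. If $E$ is compact, then the points of $E$ that are not the vertex of a right angle in $E$ form a set of Hausdorff dimension at most $1$.
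\end{corollary}

\begin{proof}
For the first claim, take $F=E$ and $t\in\{0,1/2\}$. If $E$ is compact, then the set $V$ of vertices of right angles is $\sigma$-compact, so $E\setminus V$ is Borel. If $\hd(E\setminus V)>1$, then Theorem \ref{thm:main} with $t=0$, applied to $E\setminus V$ and $E$, produces a point of $V$ in $E\setminus V$, which is impossible.
\end{proof}

No other angle behaves in this way.

\begin{theorem}\label{thm:angles}
For every $d\ge2$ we have $\CF(d,\pi/2)\le2$. For every other $\alpha\in[0,\pi]$ there is $c_\alpha>0$ such that, for all sufficiently large $d$, there is a compact Salem set $E\subseteq\R^d$ which does not contain the angle $\alpha$ and satisfies
\[
\fd E\ge
\begin{cases}
c_\alpha\, d, & \alpha\notin\{\pi/3,\,2\pi/3\},\\[1ex]
c_\alpha\, d^{1/3}/\log d, & \alpha\in\{\pi/3,\,2\pi/3\}.
\end{cases}
\]
\end{theorem}

Every triangle has an angle other than $\pi/2$. It follows that no bound on the Fourier dimension independent of $d$ forces a similar copy of a given triangle.

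Next let $a,b,c\in\R$, not all zero, and consider the equation
\begin{equation}\label{eq:linear}
a|y-z|^2+b|x-z|^2+c|x-y|^2=0 .
\end{equation}

\begin{theorem}\label{thm:equations}
The following dichotomy holds.
\begin{enumerate}
\item Suppose that two of $a,b,c$ are non-zero and sum to zero. Then, for every $d$, every Borel set in $\R^d$ of Fourier dimension greater than $2$ contains non-collinear points satisfying \eqref{eq:linear}.
\item Otherwise, there are compact Salem sets of arbitrarily large dimension in which no three distinct points satisfy \eqref{eq:linear}.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:angles} and \ref{thm:equations} are proved in Section \ref{sec:proof2}.

\section{Sharpness examples}

We show that neither constant in Theorem \ref{thm:main} can be lowered, even if the other set is required to be very large. The first example is elementary.

\begin{proposition}\label{prop:one}
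For every $d\ge2$ and $t\in\R$ there are compact sets $E,F\subseteq\R^d$ with $\hd E=1$ and $\fd F=d$ such that $\Phi_t(x,y,z)\ne0$ for all $x\in F$ and all distinct $y,z\in E$.
\end{proposition}

\begin{proof}
Take $E=[0,1]\times\{0\}^{d-1}$ and let $F$ be a closed ball in $\{x_1>1+|t|\}$. For distinct $y,z\in E$, a solution has $x_1=y_1+t(z_1-y_1)\le1+|t|$.
\end{proof}

The second example concerns the constant $2$.

\begin{proposition}\label{prop:two}
Let $d\ge2$, $t\in\R$ and $0<\kappa<1/5$. There are compact sets $E,F\subseteq\R^d$ with
\[
\hd E\ge\kappa d\qquad\text{and}\qquad\fd F\ge2-10\kappa
\]
such that $\Phi_t(x,y,z)\ne0$ for all $x\in F$ and all distinct $y,z\in E$.
\end{proposition}

By choosing $\kappa$ small and then $d$ large, we can make $\fd F$ as close to $2$ as we wish and $\hd E$ as large as we wish.

The set $E$ will be concentrated near a sequence of lattices. The set $F$ comes from a variant of Kaufman's construction \cite{Kaufman} in which the denominators are real numbers. This leaves enough freedom to discard every denominator that could give a solution.

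Fix $d,t,\kappa$ and put $\theta=1-5\kappa$. For an integer $q\ge3$, write
\[
\delta=q^{-1/\kappa},\qquad h=\frac{\delta^{-\theta}}{\log q},\qquad\text{so that}\qquad hq^5\delta=\frac1{\log q}.
\]
Let $E_q$ be the set of points of $[0,1]^d$ all of whose coordinates are within $\delta$ of $q^{-1}\Z$. Let $\mathcal K$ be the countable family of sets
\[
\{(y,z)\in[0,1]^d\times[0,1]^d:(z-y)\cdot e\ge1/l\},
\]
where $l$ is a positive integer and $e$ or $-e$ is a coordinate vector. Every pair of distinct points of $[0,1]^d$ belongs to a member of $\mathcal K$.

\begin{lemma}\label{lem:step}
Let $K\in\mathcal K$, and let $\chi\ge0$ be smooth and supported in $[2,3]^d$. For all sufficiently large $q$ there is a smooth function $g\ge0$ such that:
\begin{enumerate}
\item $\Phi_t(x,y,z)\ne0$ whenever $x\in\spt(\chi g)$ and $(y,z)\in K\cap(E_q\times E_q)$;
\item $|\widehat{\chi g}(\xi)-\widehat\chi(\xi)|\lesssim h^{-1}(1+\delta|\xi|)^{-1}$, with a constant independent of $q$ and $\xi$.
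\end{enumerate}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $d,t,\kappa,K$ and $\chi$. Let $e$ be the vector defining $K$, and put $p=-Le$, where the integer $L$ is so large that
\[
(x-p)\cdot(z-y)\ge1\qquad\text{for all }x\in[2,3]^d\text{ and }(y,z)\in K.
\]
We have
\[
\Phi_t(x,y,z)=(x-p)\cdot(z-y)-G(y,z),\qquad G(y,z)=(y-p)\cdot(z-y)+t|z-y|^2 .
\]
On pairs of points of $q^{-1}\Z^d\cap[0,1]^d$, the function $G$ takes values $(i+ti')/q^2$ with integers $i,i'=O(q^2)$. Let $\mathcal V$ be the set of these values that are at least $1/2$. Then $\#\mathcal V\lesssim q^4$.

For real $\sigma\in[h,2h]$, let $N_\sigma$ be the closed $\delta$-neighbourhood of $p+\sigma^{-1}\Z^d$. Suppose that $\Phi_t(x,y,z)=0$ for some $x\in N_\sigma\cap[2,3]^d$ and $(y,z)\in K\cap(E_q\times E_q)$. Choose $m\in\Z^d$ with $|x-p-m/\sigma|\le\delta$, and let $y',z'\in q^{-1}\Z^d$ be nearest to $y,z$. The two numbers
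\[
u=\frac m\sigma\cdot(z'-y')\qquad\text{and}\qquad v=G(y',z')
\]
are within $O(\delta)$ of $(x-p)\cdot(z-y)=G(y,z)$, which is bounded and at least $1$. For large $q$ it follows that $v\in\mathcal V$ and that $u=j/(\sigma q)$ for an integer $j=O(hq)$. Moreover,
\[
\Bigl|\sigma-\frac j{qv}\Bigr|=\frac{\sigma|v-u|}{v}\lesssim h\delta .
\]
Hence all such $\sigma$ lie in a union of $O(hq^5)$ open intervals of length $O(h\delta)$. Their total length is $O(h/\log q)$. Removing them from $[h,2h]$ leaves a compact set $W$ of measure $|W|\ge h/2$, provided $q$ is large.

Fix a smooth probability density $\psi$ supported in the unit ball, write $\psi_\delta=\delta^{-d}\psi(\cdot/\delta)$, and set
\[
g_\sigma(x)=\sigma^{-d}\sum_{m\in\Z^d}\psi_\delta\Bigl(x-p-\frac m\sigma\Bigr),\qquad g=\frac1{|W|}\int_Wg_\sigma\,d\sigma .
\]
The function $g$ is smooth and is supported in $\bigcup_{\sigma\in W}N_\sigma$, which is closed because $W$ is compact. This proves (1).

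By Poisson summation, $g_\sigma(x)=\sum_{k\in\Z^d}\widehat\psi(\delta\sigma k)e^{2\pi i\sigma k\cdot(x-p)}$. The term $k=0$ equals $1$, so
\[
|\widehat{\chi g}(\xi)-\widehat\chi(\xi)|\le\frac2h\int_h^{2h}\sum_{k\ne0}|\widehat\psi(\delta\sigma k)|\,|\widehat\chi(\xi-\sigma k)|\,d\sigma .
\]
We have
\[
|\widehat\psi(\delta\sigma k)|\lesssim(1+\delta|\sigma k|)^{-1}\le(1+\delta|\xi|)^{-1}(1+|\xi-\sigma k|).
\]
Since $\widehat\chi$ decays rapidly, it suffices to show that
\begin{equation}\label{eq:resonance}
\int_h^{2h}\sum_{k\ne0}\prod_{i=1}^d(1+|\xi_i-\sigma k_i|)^{-2}\,d\sigma\lesssim1 .
\end{equation}
Fix $i$ and consider the terms with $k_i=n\ne0$. The sum over the other coordinates is $O(1)$, because $\sigma\ge1$. The substitution $\eta=\sigma n$ gives
\[
\sum_{n\ne0}\int_h^{2h}(1+|\xi_i-\sigma n|)^{-2}\,d\sigma
=\int_\R(1+|\xi_i-\eta|)^{-2}\sum_{\substack{n\ne0\\ h\le\eta/n\le2h}}\frac1{|n|}\,d\eta\lesssim1,
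\]
since the reciprocals of the positive integers in an interval $[X,2X]$ sum to at most $2$. Summing over $i$ proves \eqref{eq:resonance}, and hence (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Enumerate $\mathcal K$ as $K_1,K_2,\dots$ and put $\theta_n=(1-2^{-n})\theta$. Since $0<\theta_n<\theta<1$ and $1+\delta|\xi|\ge\delta(1+|\xi|)$, we have
\[
h^{-1}(1+\delta|\xi|)^{-1}\le\delta^{\theta-\theta_n}(\log q)(1+|\xi|)^{-\theta_n}.
\]
For fixed $n$, the factor $\delta^{\theta-\theta_n}\log q$ tends to zero as $q\to\infty$.

Let $\chi_0$ be a smooth probability density supported in $[2,3]^d$. Given $\chi_{n-1}$, apply Lemma \ref{lem:step} to $K_n$ and $\chi_{n-1}$ with $q=q_n$, and put $\chi_n=\chi_{n-1}g$. For any sufficiently large choice of $q_n$,
\[
|\widehat{\chi_n}(\xi)-\widehat{\chi_{n-1}}(\xi)|\le2^{-n-1}(1+|\xi|)^{-\theta_n}.
\]
The measures $\chi_n\,dx$ therefore converge weakly to a measure $\mu$ of mass at least $1/2$. For every $n$,
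\[
|\widehat\mu(\xi)|\le|\widehat{\chi_n}(\xi)|+(1+|\xi|)^{-\theta_n}.
\]
Thus $F=\spt\mu$ has $\fd F\ge2\theta=2-10\kappa$. Also $F\subseteq\spt\chi_n$ for every $n$.

Let $E=\bigcap_nE_{q_n}$. This is the $d$-fold product of the set
\[
\{u\in[0,1]:\dist(u,q_n^{-1}\Z)\le q_n^{-1/\kappa}\text{ for all }n\},
\]
which has Hausdorff dimension $\kappa$ when $q_n$ increases sufficiently fast \cite[Example 4.7]{Falconer}. The product inequality for Hausdorff dimension gives $\hd E\ge\kappa d$. Finally, a pair of distinct points $y,z\in E$ belongs to some $K_n$, and Lemma \ref{lem:step}(1) at stage $n$ shows that $\Phi_t(x,y,z)\ne0$ for all $x\in F$.
\end{proof}

\section{Open questions}

A circular arc shorter than a semicircle has Fourier dimension $1$ and, by Thales' theorem, contains no right angle. Together with Theorem \ref{thm:angles}, this gives
\[
1\le\sup_{d\ge2}\CF(d,\pi/2)\le2 .
\]
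Proposition \ref{prop:two} does not close this gap, since it says nothing about triangles with all three vertices in $F$. It does show that any improvement of the upper bound must use more about the base points than the Hausdorff dimension of the set containing them.

\begin{question}
What is $\sup_d\CF(d,\pi/2)$, and what is the corresponding constant for isosceles triangles?
\end{question}

For $\alpha\notin\{\pi/3,\pi/2,2\pi/3\}$, Theorem \ref{thm:angles} shows that $\CF(d,\alpha)$ has order $d$. Its order of growth remains unknown for two angles.

\begin{question}
Do $\CF(d,\pi/3)$ and $\CF(d,2\pi/3)$ grow linearly with $d$?
\end{question}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

For $y\ne z$, the set
\[
H_{y,z}=\{x\in\R^d:\Phi_t(x,y,z)=0\}
\]
is a hyperplane, and
\begin{equation}\label{eq:dist}
\dist(x,H_{y,z})=\frac{|\Phi_t(x,y,z)|}{|z-y|}.
\end{equation}
We count approximate solutions with $y$ and $z$ close together. Cauchy--Schwarz gives a lower bound for this count. If every $H_{y,z}$ misses the support of a measure with enough Fourier decay, then the following lemma gives an incompatible upper bound.

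\begin{lemma}\label{lem:slab}
Let $0<\gamma<1$, and let $\mu$ be a compactly supported probability measure on $\R^d$ with $|\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-1-2\gamma}$. Then
\[
\mu\{x:\dist(x,H)\le w\}\lesssim w^{1+\gamma},
\]
uniformly over $w>0$ and hyperplanes $H$ disjoint from $\spt\mu$.
\end{lemma}

\begin{proof}
Write $H=\{x:x\cdot e=u_0\}$ with $|e|=1$. The image of $\mu$ under $x\mapsto x\cdot e$ has the integrable Fourier transform $\tau\mapsto\widehat\mu(\tau e)$. It therefore has a continuous density $\rho$. By Fourier inversion,
\[
|\rho(u)-\rho(u_0)|\lesssim|u-u_0|^\gamma\int_\R|\tau|^\gamma(1+|\tau|)^{-1-2\gamma}\,d\tau\lesssim|u-u_0|^\gamma,
\]
with constants independent of $e$ and $u_0$. Since $H$ misses the compact set $\spt\mu$, we have $\rho(u_0)=0$. Integrating over $|u-u_0|\le w$ proves the lemma.
\end{proof}

We also need small cubes on which a Frostman measure has bounded energy after rescaling. Dyadic cubes are taken to be half-open, and $\ell(Q)$ denotes the side length of $Q$.

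\begin{lemma}\label{lem:cube}
Let $\gamma>0$ and $s>1+2\gamma$, and let $\nu$ be a finite measure with $\nu(B(y,u))\lesssim u^s$ for all $y\in\R^d$ and $u>0$. Every dyadic cube $Q_0$ with $\nu(Q_0)>0$ contains a dyadic cube $Q$ with $\nu(Q)>0$ such that $\nu_Q=\nu|_Q/\nu(Q)$ satisfies
\[
\iint|y-z|^{-1-\gamma}\,d\nu_Q(y)\,d\nu_Q(z)\le C\,\ell(Q)^{-1-\gamma},
\]
where $C$ depends only on $d$ and $\gamma$.
\end{lemma}

\begin{proof}
The ratio $\nu(Q)/\ell(Q)^{1+2\gamma}$ tends to zero uniformly as $\ell(Q)\to0$. Hence it attains a positive maximum among the dyadic subcubes of $Q_0$. Let $Q$ be a maximiser. Then $\nu_Q(Q')\le(\ell(Q')/\ell(Q))^{1+2\gamma}$ for every dyadic cube $Q'\subseteq Q$. Covering a ball by boundedly many dyadic cubes of comparable size gives
\[
\nu_Q(B(y,u))\le C_{d,\gamma}\bigl(u/\ell(Q)\bigr)^{1+2\gamma}\qquad(y\in\R^d,\ u>0).
\]
The energy bound follows by summing over dyadic annuli.
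\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Frostman's lemma \cite[Theorem 8.8]{Mattila}, there are $s>1$ and a probability measure $\nu$ with compact support in $E$ such that $\nu(B(y,u))\lesssim u^s$. Since $\fd F>2$, we can choose $0<\gamma<1$ with $1+2\gamma<s$ and a probability measure $\mu$ with compact support in $F$ such that
\[
|\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-1-2\gamma}.
\]

Fix $y_*\in\spt\nu$. We may assume that $y_*\notin\spt\mu$. Indeed, $\mu$ is not a point mass, so there is a non-negative $\phi\in C_c^\infty(\R^d)$ vanishing near $y_*$ with $\int\phi\,d\mu=1$. The measure $\phi\mu$ has Fourier transform $\widehat\phi*\widehat\mu$, which decays at the same rate.

Every neighbourhood of $y_*$ contains dyadic cubes of positive $\nu$-measure. Lemma \ref{lem:cube} therefore supplies cubes $Q$ which are arbitrarily small and arbitrarily close to $y_*$. Take such a cube, write $r=\ell(Q)\le1$, and fix $y_0\in Q$. All constants below are independent of $Q$.

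For distinct $y,z\in Q$, the line through $y$ and $z$ meets $H_{y,z}$ only at $y+t(z-y)$. If $Q$ is sufficiently small and close to $y_*$, this point is outside $\spt\mu$. Any $x\in H_{y,z}\cap\spt\mu$ is then not collinear with $y$ and $z$. Consequently, if the theorem fails, then
\begin{equation}\label{eq:miss}
H_{y,z}\cap\spt\mu=\varnothing\qquad\text{for all distinct }y,z\in Q\cap\spt\nu .
\end{equation}
Assume \eqref{eq:miss}, and put
\[
J=(\mu\times\nu_Q\times\nu_Q)\bigl\{(x,y,z):|(x-y_0)\cdot(z-y)|\le r^2\bigr\}.
\]

For fixed $x\in\spt\mu$, the map $y\mapsto(x-y_0)\cdot y$ sends $Q$ into an interval of length $O(r)$. Partition that interval into $O(1/r)$ intervals of length at most $r^2$, and let $m_j$ be the $\nu_Q$-measures of their preimages. Since $\sum_jm_j=1$, Cauchy--Schwarz gives $\sum_jm_j^2\gtrsim r$. Integrating in $x$, we obtain
\begin{equation}\label{eq:lower}
J\gtrsim r .
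\end{equation}

On the other hand, for $y,z\in Q$ and every $x$,
\[
|\Phi_t(x,y,z)-(x-y_0)\cdot(z-y)|\le(1+|t|)\,d\,r^2 .
\]
By \eqref{eq:dist}, a triple with $y\ne z$ counted by $J$ therefore satisfies $\dist(x,H_{y,z})\lesssim r^2/|z-y|$. The diagonal $y=z$ has measure zero. We integrate first in $x$, using \eqref{eq:miss} and Lemma \ref{lem:slab}, and then apply Lemma \ref{lem:cube}. This gives
\[
J\lesssim\iint\Bigl(\frac{r^2}{|z-y|}\Bigr)^{1+\gamma}d\nu_Q(y)\,d\nu_Q(z)\lesssim r^{1+\gamma}.
\]
For sufficiently small $r$, this contradicts \eqref{eq:lower}.
\end{proof}

\section{Proofs of Theorems \ref{thm:angles} and \ref{thm:equations}}\label{sec:proof2}

We first describe a finite model whose angles can be listed. We then construct a Salem set whose angles stay close to those of the model. A \emph{chord} of a set is the difference of two distinct points of that set.

Let $N\ge2$, $I=\{0,1\}^N$ and $\beta\in\{0,1/100\}$. For $i\in I$, let $i|k$ be the prefix of $i$ of length $k$. Take an orthonormal family consisting of vectors $e_w$, indexed by the binary words of length at most $N$, and vectors $f_i$, indexed by $I$. Put
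\[
p_i=\sqrt{\beta/N}\,\sum_{k=1}^Ne_{i|k}+\sqrt{1-\beta}\,f_i,\qquad P=\{p_i:i\in I\}.
\]
These are unit vectors. If $i\ne j$ and their longest common prefix has length $k$, then
\begin{equation}\label{eq:model}
p_i\cdot p_j=\beta k/N,\qquad|p_i-p_j|^2=2(1-\beta k/N).
\end{equation}

\begin{lemma}\label{lem:model}
Let $\vartheta$ be the angle between two chords of $P$.
\begin{enumerate}
\item If $\beta=0$, then every chord has squared length $2$, and $|\cos\vartheta|\in\{0,1/2,1\}$.
\item If $\beta=1/100$, then every triangle in $P$ has squared sides $2D,2D,2D'$ with $D-D'\ge\beta/N$, and
\[
\bigl|\,|\cos\vartheta|-1/2\,\bigr|\ge\frac{\beta}{4N}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\beta=0$, the $p_i$ are orthonormal, and (1) follows.

Let $\beta=1/100$. The three common prefix lengths of three distinct binary words have the form $k,k,l$ with $l>k$. This gives the assertion about triangles, with $1-\beta\le D'<D\le1$. Put $\lambda=D'/D\le1-\beta/N$. The cosines of the apex angle and of the base angles are, respectively,
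\[
1-\frac\lambda2\ge\frac12+\frac\beta{2N}\qquad\text{and}\qquad\frac{\sqrt\lambda}2\le\frac12-\frac\beta{4N}.
\]
This deals with chords having exactly one endpoint in common. Chords with the same endpoints have $|\cos\vartheta|=1$. For chords with no common endpoint, \eqref{eq:model} gives $|\cos\vartheta|\le\beta/(1-\beta)$.
\end{proof}

We use the Johnson--Lindenstrauss lemma \cite{JL} in the following form, which follows from the version for distances by including the origin and polarising. There is an absolute constant $C_0\ge1$ such that, for any $2^N$ unit vectors $p_i$, any $0<\eps<1/2$ and any $d\ge C_0N\eps^{-2}$, there are $a_i\in\R^d$ with
\begin{equation}\label{eq:JL}
|a_i\cdot a_j-p_i\cdot p_j|\le\eps\qquad\text{for all }i,j.
\end{equation}

\begin{proposition}\label{prop:salem}
There is an absolute constant $C_1$ with the following property. Let $N,\beta,P$ be as above, let $0<\eps<10^{-3}$, and let $d\ge C_0N\eps^{-2}$. Then there is a compact Salem set $E\subseteq\R^d$ of dimension
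\[
s=\frac{N\log2}{\log(1/\eps)}
\]
such that:
\begin{enumerate}
\item the cosine of the angle between any two chords of $E$ is within $C_1\eps$ of the cosine of the angle between two chords of $P$;
\item for any three distinct points of $E$, either one of their distances is at most $2\eps$ times each of the other two, or, after a dilation, their squared distances are within $C_1\eps$ of those of a triangle in $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $a_i\in\R^d$ as in \eqref{eq:JL}. Then $|a_i|\le2$, and $1.9\le|a_i-a_j|^2\le2.1$ for $i\ne j$. Let $\psi$ be a smooth probability density supported in the unit ball. To each non-empty finite word $w$ in the alphabet $I$, attach an independent random vector $U_w$ with density $\psi$. For $\omega\in I^{\mathbb N}$, define
\[
x_\omega=\sum_{n\ge1}\eps^{n-1}\bigl(a_{\omega_n}+\eps U_{\omega|n}\bigr),\qquad E=\{x_\omega:\omega\in I^{\mathbb N}\}.
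\]
The set $E$ is compact.

\smallskip
\noindent\textbf{Geometry.}
If $\omega$ and $\omega'$ first differ at index $n$, then
\begin{equation}\label{eq:chord}
\bigl|\eps^{1-n}(x_\omega-x_{\omega'})-(a_{\omega_n}-a_{\omega'_n})\bigr|\le2\eps+\frac{\eps(4+2\eps)}{1-\eps}\le7\eps .
\end{equation}
In particular, $\eps^{n-1}\le|x_\omega-x_{\omega'}|\le2\eps^{n-1}$. By \eqref{eq:JL} and \eqref{eq:chord}, any two chords of $E$, each rescaled in this way, have a Gram matrix within $O(\eps)$ of that of two chords of $P$. The implied constant is absolute. This proves (1).

For three distinct sequences, consider the three indices at which the pairs first differ. If these indices are equal, then the three letters at that index are distinct, and the second alternative in (2) holds. Otherwise two of the indices are equal and the third is larger, and the first alternative holds.

\smallskip
\noindent\textbf{Dimension.}
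From now on, constants may depend on the parameters. Put $M=2^N=\eps^{-s}$, and note that $s\le d$. For each $n$, the set $E$ is covered by $M^n$ sets of diameter $O(\eps^n)$, so $\hd E\le s$.

Let $m$ be the uniform product measure on $I^{\mathbb N}$, and let $\mu$ be its image under $\omega\mapsto x_\omega$. Fix $0<\eta<1$. For large $|\xi|$, let $n\ge1$ be the largest integer with $\eps^{-n}\le|\xi|^{1-\eta}$. Then
\[
M^{-n}\lesssim|\xi|^{-(1-\eta)s}\qquad\text{and}\qquad\eps^n|\xi|\ge|\xi|^\eta .
\]
Writing $[w]$ for the set of sequences beginning with $w$, we have
\[
\widehat\mu(\xi)=M^{-n}\sum_{w\in I^n}Z_w,\qquad Z_w=M^n\int_{[w]}e^{-2\pi i\xi\cdot x_\omega}\,dm(\omega).
\]
Condition on all $U_v$ with $v$ of length less than $n$. The $Z_w$ are then independent and bounded in modulus by $1$. Each $Z_w$ is the product of $e^{-2\pi i\eps^n\xi\cdot U_w}$ and a factor of modulus at most $1$ which does not involve $U_w$. Its conditional mean therefore has modulus at most
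\[
|\widehat\psi(\eps^n\xi)|\lesssim|\xi|^{-d},
\]
by the rapid decay of $\widehat\psi$. Hoeffding's inequality, applied to the real and imaginary parts, now shows that
\begin{equation}\label{eq:decay}
|\widehat\mu(\xi)|\lesssim M^{-n/2}\log|\xi|+|\xi|^{-d}\lesssim|\xi|^{-(1-\eta)s/2}\log|\xi|
\end{equation}
outside an event of probability at most $4\exp(-c\log^2|\xi|)$, where $c>0$ is absolute.

For each large $j$, choose a $2^{-jd}$-net of $\{2^j\le|\xi|<2^{j+1}\}$ with $2^{O(j)}$ points. By the Borel--Cantelli lemma, almost surely \eqref{eq:decay} holds at all but finitely many points of these nets. Since $\widehat\mu$ is Lipschitz, it then holds for all large $\xi$, with a larger constant. Letting $\eta\to0$ along a sequence, we conclude that $\fd E\ge s$ almost surely. Thus almost every realisation of $E$ is a Salem set of dimension $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:angles}]
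The bound $\CF(d,\pi/2)\le2$ follows from Corollary \ref{cor:vertex}. For $\alpha\in\{0,\pi\}$, take the unit sphere, which is a Salem set of dimension $d-1$ with no three collinear points.

Suppose that $|\cos\alpha|\notin\{0,1/2,1\}$. Take $\beta=0$, and fix $0<\eps<10^{-3}$ such that $C_1\eps$ is smaller than the distance from $|\cos\alpha|$ to $\{0,1/2,1\}$. Put $N=\lfloor\eps^2d/C_0\rfloor$. By Lemma \ref{lem:model}(1), the set from Proposition \ref{prop:salem} does not contain the angle $\alpha$. Its dimension is at least $c_\alpha d$ for large $d$.

Finally, suppose that $|\cos\alpha|=1/2$. Take $\beta=1/100$ and $\eps=c_0/N$, where $0<c_0<10^{-3}$ and $C_1c_0<\beta/4$. The condition $d\ge C_0N\eps^{-2}$ permits $N=\lfloor(c_0^2d/C_0)^{1/3}\rfloor$. By Lemma \ref{lem:model}(2), the resulting set does not contain the angle $\alpha$. Its dimension is $N\log2/\log(N/c_0)\gtrsim d^{1/3}/\log d$.
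\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equations}]
For (1), we may relabel the points so that $b=-c\ne0$. Since
\[
|x-z|^2-|x-y|^2=|z-y|^2-2(x-y)\cdot(z-y),
\]
equation \eqref{eq:linear} is equivalent to $\Phi_t(x,y,z)=0$ with $t=(a+b)/(2b)$. Theorem \ref{thm:main} applies with $E=F$.

For (2), if two coefficients vanish, then \eqref{eq:linear} has no solution in distinct points, and spheres give the required sets. Otherwise, the assumption means that $a+b$, $a+c$ and $b+c$ are all non-zero. Let $E$ be a set from Proposition \ref{prop:salem}, and let $S$ be the left side of \eqref{eq:linear} at three distinct points of $E$. The implied constants below depend only on $a,b,c$.

In the first alternative of Proposition \ref{prop:salem}(2), rescale the three points so that their largest distance is $1$. Then $S$ is within $O(\eps)$ of one of $a+b$, $a+c$, $b+c$. Hence $S\ne0$ if $\eps$ is small.

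For the second alternative, there are two cases. If $a+b+c\ne0$, take $\beta=0$. After rescaling, $S=2(a+b+c)+O(\eps)$, which is non-zero for a small fixed $\eps$.

If $a+b+c=0$, then each coefficient is the negative of the sum of the other two, and is therefore non-zero. Take $\beta=1/100$. By Lemma \ref{lem:model}(2), after rescaling we have
\[
S=-2a'(D-D')+O(\eps),\qquad a'\in\{a,b,c\},\qquad D-D'\ge\beta/N .
\]
This is non-zero when $\eps=c_0/N$ with $c_0>0$ sufficiently small.

In both cases $E$ contains no solution, and its dimension $N\log2/\log(1/\eps)$ tends to infinity with $N$.
\end{proof}

\end{document}
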